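\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Fred}{\operatorname{Fred}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\JL}{\mathrm{JL}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cl}{\mathrm{cl}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\title{The $p$-adic Jacquet--Langlands correspondence by traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\it Abstract:} We give a short proof of Chenevier's $p$-adic
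Jacquet--Langlands correspondence. The equality of multiplicities in every
weight, the isomorphism of eigencurves and its uniqueness all follow from one
elementary vanishing criterion for traces. The proof uses neither the
irreducible components of Fredholm hypersurfaces nor the density of classical
points in the eigencurve.

\section{Introduction}

Let $D$ be a definite quaternion algebra over $\QQ$ of discriminant $d$. Fix
a prime $p\geq5$ and a level $N$, with $N,p,d$ pairwise coprime. Chenevier
\cite{Che} proved that, in every $p$-adic weight, the overconvergent cusp
forms new at $d$ and the $p$-adic forms on $D$ carry the same systems of
Hecke eigenvalues of finite slope, with the same multiplicities. He also
proved that a unique isomorphism between the two reduced eigencurves
interpolates the classical correspondence. We give a short proof of these
results (Theorems \ref{fixed} and \ref{family}) and of the abstract
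comparison theorem behind them (Theorem \ref{general}).

The arithmetic input is that of \cite{Che}: the classical correspondence, and
the classicality of forms of small slope. The deduction runs as follows. For
a Hecke operator $h$, the trace of $hU_p$ on either side is an analytic
function of the weight. In weight $k$ the non-classical forms have slope at
least $k-1$, so the two traces differ by $O(p^{-k})$ in absolute value. As
$j\to\infty$, the weights $k+p^j$ tend to infinity in $\RR$ and to $k$ in
$\ZZ_p$. So the traces agree at $k$, and hence everywhere. Independence of
characters then gives the multiplicities, and a reduced eigencurve is
determined by its points. For uniqueness we repeat the argument, weighting
the trace by a function that measures the difference between two
isomorphisms.

The proof in \cite{Che} factors Fredholm series into irreducibles, using
Conrad's theory \cite{Con}. It shows that classical points are dense in each
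component, compares the multiplicities of the components, and recovers the
Hecke modules from the determinants. The comparison theorem was extended in
\cite[Prop.~7.2.8]{BC}, \cite[\S5.1]{Han} and \cite{Bel}. The simplest
version that we know is due to Johansson and Newton \cite[Thm.~3.2.1]{JN}. It
gives a morphism on the Zariski closure of the classical points. To recover
Chenevier's results from it, one must still prove that these points are dense,
and treat multiplicities separately. Here density is needed only in weight
space, where it is evident. The abstract theorem reduces to Lemma
\ref{spectral} and Propositions \ref{vanish} and \ref{points}, and it no
longer requires weight space to be relatively factorial.

Several ideas come from earlier work. The statements and the framework are
Chenevier's, and they rest on constructions of Coleman, Mazur and Buzzard.
The $p$-adic variation of Hecke traces with the weight goes back to Koike
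\cite{Koi}. The closest work in method is that of Urban \cite{Urb}, who
approximates analytic families of traces by classical traces in order to
construct eigenvarieties. Mahnkopf \cite{Mah} compares traces to transfer
eigenforms between weights. The device of placing two eigenvarieties inside a
third is taken from \cite{JN}. What we add is the observation that one
vanishing criterion for traces replaces all the density arguments on
eigenvarieties in these theorems, including the one for uniqueness.

\medskip
\noindent{\bf Notation.} Rigid spaces are over $\CC_p$, and points are
$\CC_p$-points. We normalize by $|p|=1/p$ and $v(p)=1$. The ring of analytic
functions on $V$ is $A(V)$, with the supremum norm if $V$ is a reduced
affinoid. The ring of entire series over $A$ is $A\{\{T\}\}$, and $\tau$ is
the Teichm\"uller character. The letter $l$ denotes a prime. ``Almost all''
means all but finitely many. We quote \cite{Che} by the numbering of the arXiv
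version, where the results in question are Theorems 5.6, 5.7, 6.3 and 6.7.

\tableofcontents

\section{Systems of Banach modules}

\subsection{Banach modules}
Let $\WW$ be a reduced rigid space, $H$ a commutative $\CC_p$-algebra, and
$U\in H$. A {\it system} $M$ (\cite[\S4.3]{CM}, \cite[\S2.1]{Che}) consists
of the following data for each affinoid open $V\subset\WW$, compatible with
completed base change in $V$:
\begin{itemize}
\item orthonormalizable Banach $A(V)$-modules $M(V,n)$ for $n\geq0$, with
compact transition maps $i_n:M(V,n)\to M(V,n+1)$;
\item an action of $H$ by continuous $A(V)$-linear maps commuting with the
$i_n$, each $h\in H$ being defined for $n$ large.
\end{itemize}
We require that, for $n$ large, there be a continuous linear map
$u_n:M(V,n+1)\to M(V,n)$ such that both $u_ni_n$ and $i_nu_n$ equal $U$. Every
$hU$ then has the same property. Its Fredholm determinants are independent of
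large $n$, and they glue to a series $\Fred_M(hU)\in1+TA(\WW)\{\{T\}\}$. For
$x\in V$, let $M_{x,n}$ be the fibre of $M(V,n)$ at $x$, and put
$M_x=\varinjlim M_{x,n}$.

Let $\Sigma$ be the set of $\CC_p$-algebra homomorphisms $\chi:H\to\CC_p$ with
$\chi(U)\neq0$. The {\it slope} of $\chi$ is $v(\chi(U))$. The generalized
eigenspace of $U$ in $M_x$ for the eigenvalue $\chi(U)$ has finite dimension
(see Lemma \ref{spectral}). We write $m_M(x,\chi)$ for the multiplicity of
$\chi$ in it. Thus $m_M(x,\cdot)$ describes the semisimplification of the
finite slope part of $M_x$, which is denoted $\mathcal X_U(M_x)$ in
\cite{Che}.

\subsection{Eigenvarieties}\label{eigen}
We recall their construction (\cite[\S\S A4--A5]{Col3},
\cite[\S\S3--5]{Buz2}). A {\it chart} is given by a connected affinoid open
$V\subset\WW$ and a factorization $\Fred_M(U)=QS$ into factors generating the
unit ideal of $A(V)\{\{T\}\}$, where $Q\in1+TA(V)[T]$ has invertible leading
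coefficient. We identify the chart with the zero locus
$\Omega\subset V\times\AAA^1$ of $Q$. The charts form an admissible cover of
the hypersurface $\Fred_M(U)=0$.

Riesz theory attaches to $\Omega$ a finite projective $A(V)$-module
$M(\Omega)$, stable under the endomorphisms of $M$ that commute with $U$. Its
fibre at $x$ is the sum of the generalized eigenspaces of $U$ in $M_x$ for the
eigenvalues $\lambda$ with $(x,\lambda^{-1})\in\Omega$. The eigenvariety
$\DD(M)$ is glued from the affinoids whose algebras are the images of
$A(V)\otimes H$ in $\End_{A(V)}M(\Omega)$. These algebras act faithfully, so
by Nakayama's lemma
\begin{equation}\label{eq:points}
\DD(M)(\CC_p)=\{(x,\chi): m_M(x,\chi)\neq0\}.
\end{equation}
Each $h\in H$ defines an analytic function $a(h):(x,\chi)\mapsto\chi(h)$.

A {\it subfamily} $E$ of $M$ is a collection of $H$-stable submodules
$E(\Omega)\subset M(\Omega)$ which are direct summands as $A(V)$-modules and
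are compatible with restriction to smaller charts. Its fibres define
multiplicities $m_E\leq m_M$. The same construction gives a closed subspace
$\DD(E)\subset\DD(M)$, again satisfying \eqref{eq:points}. We regard $M$ as a
subfamily of itself.

The next lemma is a standard part of this theory (compare
\cite[\S4]{Buz2}). We include a proof of the form that we need.

\begin{lemma}\label{cover}
Let $V\subset\WW$ be an affinoid open and $\alpha\in\RR$. There are finitely
many charts $\Omega_j$, whose bases $V_j$ cover $V$, such that $\Omega_j$
contains $(x,\chi(U)^{-1})$ for every point $(x,\chi)$ of $\DD(M)$ of slope
$\leq\alpha$ with $x\in V_j$.
\end{lemma}

\begin{proof}
Write $\Fred_M(U)=\sum a_nT^n$ over $V$. Take $r\geq p^\alpha$ and $e\geq 0$
such that $\|a_n\|(pr)^n<1$ for $n>e$. Choose $e+2$ radii in
$p^\QQ\cap[r,pr]$. For $n\leq e$ and two of these radii $\rho<\rho'$, consider
the set of $x\in V$ such that
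$$|a_i(x)|\sigma^i\leq|a_n(x)|\sigma^n\qquad
(0\leq i\leq e,\ \sigma\in\{\rho,\rho'\}).$$
Since $a_0=1$, it is a rational subdomain on which $a_n$ is invertible. These
sets cover $V$ by the pigeonhole principle. On each of them, $a_nT^n$ strictly
dominates all other terms at the radius $\sqrt{\rho\rho'}$. Over each
connected component, Weierstrass preparation gives a chart consisting of all
the zeros with $|T|\leq\sqrt{\rho\rho'}$.
\end{proof}

\subsection{Weight space}\label{weights}
Call a set $X$ of points of $\WW$ {\it accumulating} if it is Zariski dense
and every affinoid open that meets $X$ contains infinitely many points of $X$.

For modular forms, $\WW$ is the disc $|x-1|<1$. The point $x$ stands for the
character $\kappa$ of $1+p\ZZ_p$ with $\kappa(1+p)=x$. We put
$$x_k=(1+p)^k,\qquad X=\{x_k:k\geq3\}.$$
This set is accumulating, because it is an infinite subset of a closed disc
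and $x_{k+p^j}\to x_k$. An {\it arithmetic weight} is a point
$x=\psi(1+p)x_k$, where $k\geq2$ and $\psi$ is a character of $1+p\ZZ_p$ of
finite order. We then let $m\geq1$ be minimal with $\psi$ trivial on
$1+p^m\ZZ_p$, and extend $\psi$ to $\ZZ_p^*$ trivially on the roots of unity.

\section{$p$-adic modular forms}\label{forms}

For modular forms, $H$ is the polynomial algebra over $\CC_p$ on the $T_l,S_l$
for $l\nmid Npd$ and the $U_l$ for $l\mid Npd$, and $U=U_p$. We fix a
character $\varepsilon$ of $(\ZZ/Np\ZZ)^*$.

\subsection{Overconvergent forms}\label{over}
On the modular curve of level $\Gamma_1(Np)\cap\Gamma_0(d)$, let $Z_n$ be the
usual shrinking affinoid neighbourhoods of the component of the ordinary locus
that contains $\infty$. Let $F(V,n)$ be the module of functions on
$V\times Z_n$ that have character $\varepsilon$ and vanish at the cusps of
$Z_n$. Multiplication by the Eisenstein family defines an action of $H$, which
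makes $F$ a system (\cite[\S B5]{Col3}, \cite[\S\S2--4]{CM}). At an arithmetic
weight $x$, the fibre $F_x$ is the space of overconvergent cusp forms of
weight $k$ and character $\varepsilon\psi\tau^{-k}$.

For $l\mid d$, let $\Tr_l$ be the trace along the map that forgets the
subgroup of order $l$, followed by pullback. It commutes with multiplication
by the Eisenstein family, whose level is prime to $l$. So it is an
endomorphism of $F$ that commutes with $U$ and induces the usual trace in each
arithmetic weight. In such a weight, let $w_l$ be the Atkin--Lehner operator,
defined by pullback along the quotient by the subgroup of order $l$. A form
$f$ is {\it new at $d$} if $\Tr_lf=\Tr_lw_lf=0$ for all $l\mid d$.

The modular definitions show that operators at distinct primes commute, that
$w_l^2$ is a nonzero scalar, and that
$$\Tr_l^2=(l+1)\Tr_l,\qquad \Tr_lw_l=w_l+lU_l.$$
Hence $U_l=-w_l/l$ on the new forms, which are therefore stable under $H$.
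Applying $\Tr_l$ to the second relation gives $\Tr_lw_l=\Tr_lU_l$. So $f$ is
new at $d$ if and only if
\begin{equation}\label{eq:new}
\Tr_l(hf)=0\quad\text{for all $h\in H$ and all $l\mid d$}.
\end{equation}
This condition makes sense in any weight and in families. Let
$F^\new(\Omega)\subset F(\Omega)$ be the submodule that it defines.

\begin{lemma}\label{newlemma}
$F^\new$ is a subfamily of $F$. Given an affinoid open $V\subset\WW$ and
$\alpha\in\RR$, for almost all $x\in V$ its fibre at $x$ and the space of
forms in $F_x$ new at $d$ have the same part of slope $\leq\alpha$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a chart with base $V'$. The algebra $A(V')\otimes H$ acts on
$F(\Omega)$ through a finite $A(V')$-algebra, so finitely many $h$ suffice in
\eqref{eq:new}. Thus $F^\new(\Omega)$ is the kernel of a linear map
$\beta:F(\Omega)\to F(\Omega)^s$. It is a direct summand because $A(V')$ is a
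Dedekind ring, and it is compatible with restriction by flatness. Its fibre at
$x$ is $\ker\beta_x$, unless $x$ lies in the finite support of the torsion of
$\operatorname{coker}\beta$. Now apply Lemma \ref{cover}.
\end{proof}

\noindent{\it Remark.} In \cite[\S3.1]{Che} the new forms are presented as a
system of Banach modules $F^{0,\varepsilon,d}$. After division by the
Eisenstein family, $w_l$ depends on the weight, and we prefer not to rely on
the new forms being such a system. This is why we have defined the finite
slope part directly. Theorems \ref{fixed} and \ref{family} cover both
presentations. In them, {\it $E$ denotes either $F^\new$, or any system whose
fibre at each $x_k\in X$ is the $H$-module of forms in $F_{x_k}$ new at $d$.}

\subsection{Quaternionic forms}
We recall Buzzard's construction \cite{Buz1}, normalized as in \cite{Che}. Fix
a maximal order of $D$, and identify its completion at each $l\nmid d$ with
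$M_2(\ZZ_l)$. Let $K\subset D^*(\AAA_f)$ be the group of units of the
completed order that are upper triangular modulo $Np$. We view $\varepsilon$
as a character of $K$ through the upper left entry.

Let $C(V,n)$ be the module of functions $\phi:\ZZ_p\to A(V)$ that are analytic
on the cosets of $p^n\ZZ_p$. For $n$ large the Iwahori group acts on it by
$$(\gamma\phi)(t)=\kappa(j)\,j^{-2}\,
\phi\Big(\frac{\gamma_{12}+\gamma_{22}t}{\gamma_{11}+\gamma_{21}t}\Big),
\qquad j=\frac{\gamma_{11}+\gamma_{21}t}{\tau(\gamma_{11})},$$
where $\kappa$ is the universal character. The matrix $\mathrm{diag}(1,p)$
acts by $\phi(t)\mapsto\phi(pt)$. Let $F^D(V,n)$ be the module of functions
$f:D^*(\QQ)\backslash D^*(\AAA_f)\to C(V,n)$ such that
$$f(gu)=\varepsilon(u)^{-1}u_p^{-1}f(g)\qquad(u\in K).$$
For $l\nmid d$, the operator $T_l$ or $U_l$ is the double coset of
$\mathrm{diag}(1,l)$, and $S_l$ is that of $\mathrm{diag}(l,l)$. For
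$l\mid d$, the operator $U_l$ is the double coset of a uniformizer of
$D\otimes\QQ_l$. This makes $F^D$ a system.

At an arithmetic weight $x$, the fibre $F^D_x$ contains the space
$S_k^D(Np^m,\varepsilon\psi\tau^{-k})$ of classical forms with coefficients
in $\mathrm{Sym}^{k-2}$. A point $(x,\chi)$ of $\DD(F^D)$ is {\it classical}
if $\chi$ occurs in this space. When $k=2$ and the character is trivial, the
constant functions define a classical point, called {\it special}.

\section{Spectral preliminaries}

\subsection{Traces}
Let $\WW,H,U$ be general again. Call a function
$c:\WW(\CC_p)\times\Sigma\to\CC_p$ {\it regular} if it has the following
properties.
\begin{enumerate}
\item[(a)] For each $x$ and $\alpha$, only finitely many $\chi$ of slope
$\leq\alpha$ have $c(x,\chi)\neq0$.
\item[(b)] For each affinoid open $V$ and each $h\in H$, the function
$c(x,\chi)\chi(h)$ is bounded on $V\times\Sigma$.
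\item[(c)] For each $h\in H$, the following function is analytic on $\WW$:
$$t_h(x)=\sum_{\chi\in\Sigma}c(x,\chi)\chi(hU).$$
\end{enumerate}
The series converges by (a) and (b). Regular functions form a vector space.

\begin{lemma}\label{spectral}
Let $M$ be a system and $h\in H$. Then $a(h)$ is bounded on the part of
$\DD(M)$ above any affinoid open $V$, and
\begin{equation}\label{eq:fred}
\Fred_M(hU)(x,T)=\prod_{\chi\in\Sigma}\big(1-\chi(hU)T\big)^{m_M(x,\chi)}.
\end{equation}
The function $m_M$ is regular.
\end{lemma}

\begin{proof}
We use Serre's theory \cite{Ser} of a compact operator $u$ on an
orthonormalizable Banach space over $\CC_p$. The generalized eigenspace for
$\lambda\neq0$ has finite dimension $n_\lambda$, only finitely many
eigenvalues lie outside any disc about $0$, and
$\det(1-Tu)=\prod(1-\lambda T)^{n_\lambda}$.

Take $n$ large in terms of $V$ and $h$, and let $x\in V$. Both $U$ and $hU$
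factor through the transition maps. So their generalized eigenspaces for
nonzero eigenvalues are the same in $M_{x,n}$ and in $M_x$. This gives (a). It
also shows that, if $m_M(x,\chi)\neq0$, then $|\chi(h)|$ is at most the norm
of $h$ on $M(V,n)$. Integers have absolute value $\leq1$, so (b) follows.

The generalized eigenspace of $hU$ in $M_x$ for $\lambda\neq0$ is a finite
dimensional $H$-module on which $U$ is invertible. Its dimension is therefore
the sum of the $m_M(x,\chi)$ with $\chi(hU)=\lambda$. This proves
\eqref{eq:fred}. The coefficient of $T$ in \eqref{eq:fred} is $-t_h$, which
gives (c).
\end{proof}

For a subfamily, we define $\Fred$ by the product \eqref{eq:fred}.

\subsection{A vanishing criterion}
The three theorems below are all applications of the following statement.

\begin{prop}\label{vanish}
Let $X$ be accumulating and $c$ regular. Suppose that, for each affinoid open
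$V$ and each $\alpha\in\RR$, almost all $x\in X\cap V$ satisfy
$$c(x,\chi)=0\quad\text{for every $\chi$ of slope $\leq\alpha$}.$$
Then $c=0$.
\end{prop}

\begin{proof}
Suppose that $t_h(y)\neq0$ for some $h\in H$ and $y\in X$. Choose an affinoid
neighbourhood $V$ of $y$ on which $|t_h|\geq|t_h(y)|$. Let $C$ be a bound in
(b), and take $\alpha$ with $Cp^{-\alpha}<|t_h(y)|$. Since $X\cap V$ is
infinite, it contains a point $x$ at which only slopes $>\alpha$ contribute.
Then $|t_h(x)|\leq Cp^{-\alpha}$, a contradiction. So every $t_h$ vanishes on
$X$, and hence on $\WW$.

Now suppose that $c(x,\cdot)\neq0$ for some $x\in\WW$. By (a), its support has
a least slope $\alpha$, attained by finitely many characters
$\chi_0,\dots,\chi_s$. Choose $h$ with $\chi_0(h)=1$ and $\chi_i(h)=0$ for
$i>0$. For $n\geq1$, the equality $t_{hU^{n-1}}(x)=0$ reads
$$c(x,\chi_0)=-\sum_{v(\chi(U))>\alpha}c(x,\chi)\chi(h)
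\Big(\frac{\chi(U)}{\chi_0(U)}\Big)^n.$$
By (a) and (b), the right side tends to $0$ as $n\to\infty$. So
$c(x,\chi_0)=0$, a contradiction.
\end{proof}

\subsection{Traces over a disc}
We need one more source of regular functions. It serves for the subfamily
$F^\new$ and for uniqueness. The comparison of two systems does not use it.

\begin{lemma}\label{disc}
Suppose that $\WW$ is an open disc. Let $E$ be a subfamily of a system, and
let $f$ be an analytic function on $\DD(E)^\red$ that is bounded above each
affinoid of $\WW$. Then $c=f\,m_E$, extended by zero, is regular.
\end{lemma}

We shall use the Mittag-Leffler decomposition (\cite[9.7.2]{BGR},
\cite[Prop.~2.2.6]{FvdP}). A connected affinoid open $Y$ of the line is the
complement in $\PP^1$ of finitely many disjoint open discs, its {\it holes}.
Every $g\in A(Y)$ is a sum, over the holes $B$, of functions
$g_B\in A(\PP^1\setminus B)$ with $\|g_B\|\leq\|g\|$. The gluing step below is
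the elementary case of the acyclicity results of \cite{vdP}.

\begin{proof}
Conditions (a) and (b) follow from Lemma \ref{spectral}. For (c), it suffices
to approximate $t_h$ uniformly by analytic functions on each closed disc
$V\subset\WW$. Let $C$ be a bound in (b), let $\alpha\in\RR$, and put
$\delta=Cp^{-\alpha}$.

Take charts $\Omega_j$ as in Lemma \ref{cover}. Lift $f$ to an element
$\tilde f$ of the affinoid algebra of $\DD(E)$ above $\Omega_j$, and let
$g_j\in A(V_j)$ be the trace of $\tilde fhU$ on $E(\Omega_j)$. Then $g_j(x)$ is
a partial sum of the series $t_h(x)$, and it includes all terms of slope
$\leq\alpha$. So $|t_h-g_j|\leq\delta$ on $V_j$.

Suppose that $V_1$ meets $V_2$. Their holes all miss a common point, so any two
of them are nested or disjoint. Hence $V_1\cup V_2$ and $V_1\cap V_2$ are
connected affinoids, and each hole of $V_1\cap V_2$ is a hole of $V_1$ or of
$V_2$. By Mittag-Leffler, $g_1-g_2=b_1-b_2$ on $V_1\cap V_2$, with
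$b_i\in A(V_i)$ of norm $\leq\delta$. The functions $g_i-b_i$ glue to an
analytic function on $V_1\cup V_2$ that is within $\delta$ of $t_h$. Since $V$
is connected, finitely many such steps give a function on all of $V$ with this
property. Finally, let $\alpha\to\infty$.
\end{proof}

\section{The $p$-adic Jacquet--Langlands correspondence}

\subsection{The classical results}\label{classical}
We return to the notation of \S\ref{forms}, and fix an isomorphism
$\CC_p\simeq\CC$. We use the following two theorems.

\medskip
\noindent{\it The classical correspondence} \cite[\S16]{JL}. Let $k\geq2$ and
let $\eta$ be a character of $(\ZZ/Np^m\ZZ)^*$. The $H$-module
$S_k^D(Np^m,\eta)$, taken modulo the constants if $k=2$ and $\eta=1$, is
isomorphic to the module $S_k(Np^md,\eta)^{\new}$ of classical cusp forms that
are new at $d$.

\medskip
\noindent{\it Classicality} (\cite[\S\S6, 8]{Col1}, \cite[Thm.~1.1]{Col2},
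\cite[\S4]{Buz1}). For $k\geq3$, every generalized eigenvector of $U$ of slope
$<k-1$ in $F_{x_k}$ or in $F^D_{x_k}$ is a classical form, of level $Npd$ or
$Np$ respectively.

\medskip
The classical forms so obtained in $F_{x_k}$ are cuspidal. Indeed, classical
forms in $F_{x_k}$ vanish at the cusps of $Z_n$. On their constant terms at
the other cusps, $U$ acts by $p^{k-1}$ times an integral matrix, since only
the quotient of the Tate curve by $\mu_p$ contributes. These constant terms
therefore vanish in slope $<k-1$.

\subsection{The correspondence in a fixed weight}
Let $E$ be the family of forms new at $d$, in either presentation of the
remark after Lemma \ref{newlemma}.

\begin{thm}\label{fixed}
We have $m_E=m_{F^D}$. That is, in every weight $x\in\WW$, the finite slope
parts of the fibres of $E$ and $F^D$ have the same semisimplification as
$H$-modules. Moreover
$$\Fred_E(hU_p)=\Fred_{F^D}(hU_p)\qquad\text{for all }h\in H.$$
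\end{thm}

\begin{proof}
The function $c=m_E-m_{F^D}$ is regular by Lemma \ref{spectral} (and, if
$E=F^\new$, by Lemma \ref{disc} with $f=1$). Fix $V$ and $\alpha$. For almost
all $x_k\in X\cap V$, we have $k-1>\alpha$ and the conclusion of Lemma
\ref{newlemma} holds at $x_k$. By classicality, the parts of slope
$\leq\alpha$ of the two fibres are then those of
$S_k(Npd,\varepsilon\tau^{-k})^\new$ and $S_k^D(Np,\varepsilon\tau^{-k})$.
These are isomorphic by the classical correspondence. Proposition \ref{vanish}
gives $c=0$, and \eqref{eq:fred} gives the last assertion.
\end{proof}

\section{The correspondence in $p$-adic families}

\subsection{Comparison of eigenvarieties}
In the next two statements, $\WW$ is any reduced rigid space and $H,U$ are
arbitrary.

\begin{prop}\label{points}
Let $E^1,E^2$ be subfamilies of systems $M^1,M^2$, with $m_{E^1}=m_{E^2}$.
There is a unique isomorphism $\DD(E^1)^\red\simeq\DD(E^2)^\red$ over $\WW$
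that respects all the functions $a(h)$.
\end{prop}

\begin{proof}
A chart of $M^1\oplus M^2$ cuts out a chart of each $M^i$, possibly empty, and
these charts cover the hypersurface of $M^i$ admissibly. So both $\DD(E^i)$
are closed subspaces of $\DD(M^1\oplus M^2)$. They have the same points by
\eqref{eq:points}, so their reductions are equal. Any morphism as in the
statement sends $(x,\chi)$ to $(x,\chi)$, and a morphism from a reduced space
is determined by its values at points.
\end{proof}

\begin{thm}\label{general}
Let $M^1,M^2$ be systems, and let $X$ be an accumulating subset of $\WW$. For
$x\in X$, let $M^{i,\cl}_x\subset M^i_x$ be finite dimensional $H$-submodules.
Assume the following.
\begin{enumerate}
\item For each affinoid open $V$ and each $\alpha\in\RR$, the part of $M^i_x$
of slope $\leq\alpha$ lies in $M^{i,\cl}_x$ for almost all $x\in X\cap V$.
\item For all $x\in X$ and $h\in H$,
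$$\det(1-ThU\mid M^{1,\cl}_x)=\det(1-ThU\mid M^{2,\cl}_x).$$
\end{enumerate}
Then $m_{M^1}=m_{M^2}$, and $\Fred_{M^1}(hU)=\Fred_{M^2}(hU)$ for all $h$. The
reduced eigenvarieties are canonically isomorphic, compatibly with $H$ and
with their maps to the common Fredholm hypersurface.
\end{thm}

\begin{proof}
Take the coefficient of $T$ in the second hypothesis. By the linear
independence of finitely many characters, each $\chi\in\Sigma$ has the same
multiplicity in $M^{1,\cl}_x$ and in $M^{2,\cl}_x$. By the first hypothesis
and Lemma \ref{spectral}, Proposition \ref{vanish} applies to
$m_{M^1}-m_{M^2}$. The other assertions follow from \eqref{eq:fred} and
Proposition \ref{points}, since the map to the hypersurface is
$(x,\chi)\mapsto(x,\chi(U)^{-1})$.
\end{proof}

\noindent{\it Remark.} In \cite[Thm.~6.3]{Che}, the space $\WW$ is relatively
factorial and of positive dimension (to be understood at every point), and $X$
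is very Zariski dense. Such an $X$ is accumulating, because a Zariski dense
subset of an affinoid of positive dimension is infinite. The isomorphism there
is also between reduced spaces, as in \cite[Prop.~6.2]{Che}. Reduction is
necessary: on a free module of rank $2$, let $U$ act by $1$, and let a second
generator of $H$ act either by $0$ or by a nonzero nilpotent matrix.

\subsection{The isomorphism $\JL_p$}
We return to modular forms, with $E$ as in Theorem \ref{fixed}.

\begin{thm}\label{family}
There is a unique isomorphism of rigid spaces
$$\JL_p:\DD(F^D)^\red\longrightarrow\DD(E)^\red$$
over $\WW$ that agrees with the classical correspondence at the classical
points other than the special point. It satisfies $a(h)\circ\JL_p=a(h)$ for
all $h\in H$.
\end{thm}

\begin{proof}
Theorem \ref{fixed} and Proposition \ref{points} give an isomorphism $\JL_p$
that respects the $a(h)$ and sends $(x,\chi)$ to $(x,\chi)$. The classical
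correspondence also preserves the weight and the Hecke eigenvalues. So the two
agree at every classical point that is not special.

Let $\varphi$ be any morphism over $\WW$ between these spaces with the same
property. For $h\in H$, put
$$f=a(h)\circ\varphi-a(h)\circ\JL_p.$$
Both morphisms lie over $\WW$, so $f$ is bounded above each affinoid of $\WW$
by Lemma \ref{spectral}. By Lemma \ref{disc}, the function $c=f\,m_{F^D}$ is
regular. For $k\geq3$, every point of weight $x_k$ and slope $<k-1$ is
classical and not special, so $f$ vanishes there. Proposition \ref{vanish}
gives $c=0$. Since $m_{F^D}$ is a positive integer at each point of
$\DD(F^D)$, we get $f=0$. This holds for every $h$, so $\varphi$ and $\JL_p$
agree on points. They are equal because their source is reduced.
\end{proof}

\section{Remarks and questions}

\subsection{Remarks}
i) The last proof gives a little more than uniqueness among isomorphisms.
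Among all morphisms over $\WW$, the map $\JL_p$ is determined by its values at
the points of weight $x_k$ and slope $<k-1$, for $k\geq3$.

ii) The exact bound $k-1$ plays no role. Classicality for slopes below any
function of $k$ that tends to infinity would give the same theorems.

iii) The method compares multiplicities, so it needs an equality at the
classical level. It does not replace the theorems of \cite{Bel,Han,JN} in
situations where only an inclusion of classical spectra is known.

\subsection{Questions}
(Q1) Can the inequality $m_{M^1}\leq m_{M^2}$ be propagated from classical
weights by an equally simple argument? Traces in $\CC_p$ do not see the order
on the integers.

(Q2) Traces see only semisimplifications. Our argument therefore says nothing
about Chenevier's question whether the finite slope $H$-modules are themselves
isomorphic.

\end{document}
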